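\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathbf{A}}
\def\f{\mathbf{f}}
\def\k{\mathbf{k}}
\def\s{\mathbf{s}}
\def\u{\mathbf{u}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\East{\mathsf{E}}
\def\North{\mathsf{N}}
\def\hol{\mathit{hol}}
\newcommand{\mat}[4]{\left[\begin{array}{cc}#1&#2\\#3&#4\end{array}\right]}

\title[Invariant measures on the parabola surface]{The parabola surface and Thurston's construction:\\ classifying the invariant measures}
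\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the invariant Radon measures of the straight-line flow, in every direction, on Hooper's parabola surface and on each of its deformations. In directions of irrational slope on the parabola surface, the ergodic measures are exactly those induced by area on the deformations, as Hooper conjectured. We deduce this from a theorem about all infinite surfaces given by Thurston's construction, which settles Hooper's more general conjecture on graphs with vertices of valence one.
\end{abstract}

\maketitle

The parabola surface $S_1$ is made by gluing the convex hull of $\{(n,n^2):n\in\Z\}$ to its image under a half turn. Hooper \cite{H14} proved that it has the lattice property, and placed it in a family $\{S_c:c\geq1\}$ of surfaces whose geodesics have the same codes. Given a direction of irrational slope, area on each $S_c$ can be transported to an invariant measure for the straight-line flow on $S_1$. He conjectured that every ergodic invariant measure is obtained like this \cite[\S1]{H14}.

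Our results are as follows.
\begin{itemize}
\item The conjecture holds for Radon measures in every direction of irrational slope. In particular, area on $S_1$ is ergodic in all of these directions. (See Theorem \ref{thm:parabola}.)
\item On every $S_c$, the directions obey a trichotomy, and we list the ergodic measures in each case. (See Theorem \ref{thm:trichotomy}.)
\item For the surface built by Thurston's construction from any infinite graph, the ergodic measures in a renormalizable direction correspond to the extremal positive eigenfunctions of the graph. This was proved in \cite{H15} for graphs without vertices of valence one, and conjectured there in general. (See Theorem \ref{thm:general}.)
\end{itemize}

Section \ref{sect:context} discusses earlier work. Sections \ref{sect:surfaces} and \ref{sect:background} introduce the surfaces and their flows, and section \ref{sect:results} states the theorems. The proofs occupy the last four sections.

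\section{Context and future work}
\label{sect:context}

Veech \cite{V} showed that on a closed translation surface with the lattice property, each straight-line flow is completely periodic or uniquely ergodic. In infinite area, the natural substitute for unique ergodicity is a list of the ergodic Radon measures. Some finiteness condition is needed, since length along a single trajectory is always ergodic and invariant. Hooper, Hubert and Weiss \cite{HHW} gave such a list for the infinite staircase. They used the fact that the staircase is a $\Z$-cover of a torus, together with a theorem of Aaronson, Nakada, Sarig and Solomyak \cite{ANSS}.

The closest earlier work is \cite{H15}. There Hooper treats surfaces built from an infinite graph and a positive eigenfunction of its adjacency operator. He proves that changing the eigenfunction gives orbit equivalent flows, and he classifies the ergodic measures provided that no vertex has valence one. The remark following his Ergodic Measure Characterization Theorem \cite[\S4]{H15} conjectures that this proviso can be removed. The graph of $S_1$ is a ray, so $S_1$ is among the excluded surfaces.

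We keep the outline of \cite{H15}. Measures give cohomology classes, these give functions on the graph satisfying sign conditions, and the extreme solutions turn out to be eigenfunctions. In \cite{H15} this rests on two decay properties and a sign property, whose verification uses the valence hypothesis. We argue differently. We renormalize with matrices of Chebyshev polynomials and show that long products of them are divisible by the variable, up to a factor of two (Lemma \ref{lem:divisible}). This statement does not involve the graph at all. A domination argument in the style of Choquet and Deny \cite{CD} then produces eigenfunctions, and decay follows afterwards. The graph enters through the nonnegativity of Chebyshev polynomials of its adjacency operator. For finite non-Dynkin graphs this fact is known from the Hilbert series of preprojective algebras \cite{EE}; we include a counting proof for infinite graphs.

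We do not describe the generic points of our measures. For the staircase, in directions of bounded type, this has been done by Dolgopyat and Sarig \cite{DS}, and it would be interesting to have an analog for $S_1$. For graphs other than the ray, we also leave the non-renormalizable directions aside.

\section{The surfaces}
\label{sect:surfaces}

Throughout, $\cG$ is an infinite, connected, locally finite bipartite graph, possibly with multiple edges. Its vertex set is $\cV=\cA\sqcup\cB$, and the edge $e$ joins $a(e)\in\cA$ to $b(e)\in\cB$. We fix permutations $\East$ and $\North$ of the edges whose cycles are the fibers of $a$ and of $b$, respectively. The \emph{adjacency operator} $\A$ acts on $\R^\cV$: the value $(\A f)(u)$ is the sum of $f$ over the other endpoints of the edges at $u$.

Let $w>0$ satisfy $\A w=\lambda w$. Then $\lambda\geq2$; see Lemma \ref{lem:chebyshev}. We call $w$ \emph{extremal} if every nonnegative eigenfunction $w_1\leq w$ with eigenvalue $\lambda$ is a multiple of $w$.

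Thurston's construction \cite{T}, in the form used in \cite{H15}, builds a translation surface $S(\cG,w)$ from the rectangles
$$R_e=[0,w(b(e))]\times[0,w(a(e))].$$
Let $x_e$ be the bottom side of $R_e$, oriented rightward, and let $y_e$ be the left side, oriented upward. The right side of $R_e$ is glued to $y_{\East e}$ and the top side to $x_{\North e}$. We regard the set $\Sigma$ of all corners as singular. The rectangles with $a(e)=a$ form a horizontal cylinder of height $w(a)$ and circumference $\lambda w(a)$. The vertices in $\cB$ give vertical cylinders in the same way.

The polynomial matrices
$$h=\mat{1}{t}{0}{1}\quad\text{and}\quad v=\mat{1}{0}{t}{1}$$
generate a free group $G$. It acts on $S(\cG,w)$ by affine automorphisms $\widehat g$ with derivative $g(\lambda)$. Here $\widehat h$ fixes the horizontal sides and twists once in each horizontal cylinder, and $\widehat v$ does the same vertically.

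We use the Chebyshev polynomials normalized by $U_{-1}=0$, $U_0=1$ and $U_{j+1}=tU_j-U_{j-1}$. If $\lambda=q+q^{-1}$ with $q\geq1$, then $U_j(\lambda)=q^j+q^{j-2}+\dots+q^{-j}$.

Now we recall the surfaces of \cite{H14}. For $c\geq1$, let $P_k$ be the image of the origin under the $k$-th power of the map
$$(x,y)\mapsto\big(cx+(c-1)y+1,\ (c+1)x+cy+1\big).$$
Let $Q_c^+$ be the convex hull of $\{P_k:k\in\Z\}$ and let $Q_c^-=-Q_c^+$. The surface $S_c$ is obtained by gluing each edge of $Q_c^+$ by translation to the corresponding edge of $Q_c^-$.

\begin{proposition}[The graph of $S_c$]
\label{prop:ray}
Let $\cG$ be the ray with vertices $1,2,3,\dots$, and let $\cA$ consist of the odd vertices. For $c\geq1$ put
$$\lambda=\sqrt{2c+2},\qquad w_c(n)=U_{n-1}(\lambda),\qquad L_c=\mat{2/\lambda}{1}{0}{1}.$$
Then $S_c=L_c\big(S(\cG,w_c)\big)$. The positive eigenfunctions of the ray are the positive multiples of the functions $w_c$, and all of them are extremal.
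\end{proposition}

\begin{proof}
The last sentence holds because an eigenfunction of the ray is determined by its eigenvalue and its value at $1$.

Let $K$ be the linear part of the map defining $P_k$. It has determinant one and trace $\lambda^2-2$, so $K^i+K^{-i}=(q^{2i}+q^{-2i})I$. Summing the identities $P_{i+1}-P_i=K^i(1,1)$ and $P_{i+1}-P_{i-1}=K^i(2,0)$ gives
\begin{equation}
\label{eq:chords}
P_{k+1}-P_{-k}=U_{2k}(\lambda)\,(1,1),\qquad P_k-P_{-k}=U_{2k-1}(\lambda)\,(2/\lambda,0).
\end{equation}
So the $n$-th segment of the zigzag $P_0,P_1,P_{-1},P_2,P_{-2},\dots$ is $\pm w_c(n)$ times a column of $L_c$, namely the second column for odd $n$ and the first for even $n$.

The zigzag triangulates $Q_c^+$. Its $n$-th triangle is bounded by segments $n$ and $n+1$ and an edge of $Q_c^+$. Gluing this triangle along that edge to the corresponding triangle in $Q_c^-$ gives the parallelogram $L_c(R_e)$, where $e=\{n,n+1\}$. For $n\geq2$, the two copies of segment $n$ join parallelograms $n-1$ and $n$. The two copies of segment $1$ are glued to each other. These are the gluings of $S(\cG,w_c)$.
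\end{proof}

Conjugation by $L_c$ takes $h(\lambda)$ and $v(\lambda)^{-1}$ to the parabolics called $D_c$ and $E_c$ in \cite{H14}. By \cite[\S6]{H14}, there is a continuous monotonic degree one map $\varphi_c$ of the circle of directions which fixes the horizontal and slope one rays and intertwines $D_c$ and $E_c$ with $D_1$ and $E_1$. We take $\varphi_1$ to be the identity.

\section{Background on flows and measures}
\label{sect:background}

Let $S=S(\cG,w)$, and write $\lambda=q+q^{-1}$ as above. The \emph{gap} is the set of directions with slope in $[q^{-1},q]$. A direction is \emph{renormalizable} if none of its images under $G(\lambda)$ is horizontal, vertical, or in the gap.

In \cite{H15}, this word refers to the directions in the limit set of $G(\lambda)$ which are not eigendirections of a conjugate of $h$, $v$ or $v^{-1}h$. The two definitions agree. Indeed, the endpoints of the gap are the eigendirections of $hv^{-1}$, which is conjugate to $v^{-1}h$. The interior of the gap misses the limit set, because nonzero powers of $h(\lambda)$ send slopes of absolute value at least $q$ to slopes of absolute value at most $q^{-1}$, while nonzero powers of $v(\lambda)$ do the reverse. Conversely, Lemma \ref{lem:expansion} will show that our directions are limits of images of the axes.

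Reflection in a coordinate axis conjugates $h$ and $v$ to their inverses, and sends the gap to its image under $h(\lambda)^{-1}$. So it preserves renormalizability. Its effect on $S$ is to invert $\East$ or $\North$. We may therefore assume in the proofs that our direction $\theta=(\theta_1,\theta_2)$ has positive entries.

An \emph{invariant measure} in direction $\theta$ is a Radon measure on $S\smallsetminus\Sigma$ which is carried by trajectories defined for all time and is preserved by the straight-line flow.

We study these measures through a return map. On each rectangle, use the transverse coordinate
$$\tau(p)=p\wedge\theta=p_1\theta_2-p_2\theta_1.$$
The \emph{first} endpoint of a side is the one where $\tau$ is smaller. Let $X$ be the disjoint union of the sides, each containing its first endpoint but not its last. The left and bottom sides of $R_e$ are its \emph{entrances}, and the top and right sides are its \emph{exits}. Define a bijection $T:X\to X$ by sending each point of an entrance of $R_e$ to the point of an exit of $R_e$ with the same value of $\tau$. Let $\cM$ be the cone of $T$-invariant Borel measures on $X$ which are finite on every side.

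An invariant measure of the flow is locally the product of time with a $T$-invariant \emph{transverse measure} $\mu$, and $\mu$ lies in $\cM$. To see the finiteness, note that each point of a closed side has a neighborhood in that side which spends an interval of time in a compact subset of $S\smallsetminus\Sigma$. At an endpoint this holds because one of the two adjacent corners contains the direction $\theta$ or $-\theta$.

Conversely, suppose that $\mu\in\cM$ is non-atomic and conservative. Then almost every orbit avoids $\Sigma$ and returns to its initial side infinitely often in both time directions. Each return requires crossing a fixed cylinder, so the trajectory is defined for all time. Thus $\mu$ is the transverse measure of an invariant measure. For renormalizable $\theta$ we will prove that every $\mu\in\cM$ is non-atomic and conservative, so we use the same letter for both measures.

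\section{Results}
\label{sect:results}

We first recall the Orbit Equivalence Theorem of \cite[\S4]{H15}. A short proof is included in section \ref{sect:no other}.

\begin{theorem}[Orbit equivalence, Hooper]
\label{thm:orbit}
Let $\theta$ be a renormalizable direction on $S(\cG,w)$, and let $w'$ be any positive eigenfunction of $\A$. There are a direction $\theta'$ and a homeomorphism $S(\cG,w)\to S(\cG,w')$, respecting the labeled rectangles and their sides, which carries trajectories in direction $\theta$ to trajectories in direction $\theta'$.
\end{theorem}

Let $\mu_{w'}$ be the pullback of the Lebesgue transverse measure under this homeomorphism, scaled so that $\mu_{w'}(y_e)=w'(a(e))$. Fix a vertex $o\in\cA$, and let $\cP$ be the set of extremal positive eigenfunctions $w'$, of all eigenvalues, with $w'(o)=1$.

\begin{theorem}[Invariant measures for every graph]
\label{thm:general}
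Let $\theta$ be a renormalizable direction on $S(\cG,w)$.
\begin{enumerate}
\item The ergodic invariant measures are exactly the positive multiples of the measures $\mu_{w'}$ with $w'\in\cP$. These measures are mutually singular.
\item Every invariant measure is conservative, and equals $\int\mu_{w'}\,d\nu(w')$ for a unique finite Borel measure $\nu$ carried by $\cP$.
\end{enumerate}
In particular, area is ergodic if and only if $w$ is extremal.
\end{theorem}

Part (1) is the statement conjectured in \cite{H15}; see Remark \ref{rem:split} for the comparison of conventions. For the ray we take $o=1$ and write $\mu_c$ for $\mu_{w_c}$. This gives the conjecture of \cite{H14}.

\begin{theorem}[Invariant measures of the parabola surface]
\label{thm:parabola}
Let $\theta$ be any direction of irrational slope on $S_1$. For each $c\geq1$, the flow in direction $\theta$ is orbit equivalent to the flow on $S_c$ in a direction $\theta_c$ with $\varphi_c(\theta_c)=\theta$. The resulting measures $\mu_c$ are ergodic, conservative and mutually singular, and every invariant measure has a unique expression $\int_{[1,\infty)}\mu_c\,d\nu(c)$. So, up to scale, the $\mu_c$ are the only ergodic invariant measures.
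\end{theorem}

The parameter $c$ is visible along typical trajectories. Since $w_c(3)=2c+1$, the ratio ergodic theorem shows that $\mu_c$-almost every trajectory crosses the chord $\overline{P_{-1}P_2}$ of $Q_1^+$ asymptotically $2c+1$ times as often as the edge $\overline{P_0P_1}$.

\begin{theorem}[Trichotomy]
\label{thm:trichotomy}
For each $c\geq1$ and each direction on $S_c$, exactly one of the following holds.
\begin{enumerate}
\item The surface decomposes into cylinders in this direction.
\item The surface decomposes into infinite strips in this direction.
\item The flow is orbit equivalent to the flow on $S_1$ in a direction of irrational slope. Area is ergodic, and up to scale the ergodic invariant measures are those pulled back from area on the surfaces $S_{c'}$, $c'\geq1$.
\end{enumerate}
Case (3) occurs exactly for the images under $L_c$ of renormalizable directions. In the other cases, each ergodic invariant measure is carried by one trajectory.
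\end{theorem}

Thus for the ray, the classification in Theorem \ref{thm:general} fails in every direction that the theorem omits.

\section{Expanding a direction}
\label{sect:expansion}

Let $\Gamma$ be the group generated by $G$ and the diagonal matrices with entries $\pm1$. These matrices normalize $G$, so each element of $\Gamma$ has the form $gd$ with $g\in G$ and $d$ diagonal. The group $\Gamma(\lambda)$ preserves renormalizability.

For $j\geq0$ let $\u_j$ be the column vector $(U_j,U_{j-1})$. Let $M_j$ be the matrix with columns $\u_j$ and $\u_{j+1}$, the one of even index being placed first:
$$M_0=h,\qquad M_1=\mat{U_2}{t}{t}{1},\qquad M_2=\mat{U_2}{U_3}{U_1}{U_2},\qquad\dots$$
Since $\u_{j+1}=t\u_j-\u_{j-1}$, the matrix $M_j$ is $M_{j-1}$ multiplied on the right by $\operatorname{diag}(-1,1)v$ or by $\operatorname{diag}(1,-1)h$. So $M_j\in\Gamma$. Let $\overline M_j\in\Gamma$ be the conjugate of $M_j$ by the map exchanging the two coordinates; thus $\overline M_0=v$.

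We call the matrices $M_j$ and $\overline M_j$ \emph{letters}. A sequence of letters $N_1,N_2,\dots$ is \emph{admissible} if it is not eventually equal to $h$ and not eventually equal to $v$. Equivalently, each of the two off-diagonal entries is nonzero for infinitely many $N_n$. Put $B_n=N_1\cdots N_n$ and $B_0=I$, and let $\R^2_+$ be the closed positive quadrant.

\begin{lemma}[Expansions]
\label{lem:expansion}
Let $\lambda\geq2$.
\begin{enumerate}
\item For an admissible sequence, the cones $B_n(\lambda)\R^2_+$ decrease to a single ray, spanned by a vector $\theta(\lambda)$ with first entry $1$. The vectors $\theta^{(n)}(\lambda)=B_n(\lambda)^{-1}\theta(\lambda)$ have positive entries, which are non-increasing in $n$ and tend to zero.
\item Every renormalizable direction in $\R^2_+$ is spanned by $\theta(\lambda)$ for some admissible sequence.
\item Every direction of irrational slope is renormalizable for $\lambda=2$, and $\theta(2)$ always has irrational slope.
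\end{enumerate}
\end{lemma}

\begin{proof}
At $t=\lambda$, the diagonal entries of a letter are at least $1$, and its off-diagonal entries are zero or at least $2$. Admissibility therefore makes both columns of $B_n(\lambda)$ tend to infinity. As the determinant is $\pm1$, the angle between them tends to zero. For each $n$ and all large $n'$, the matrix $(N_{n+1}\cdots N_{n'})(\lambda)$ has positive entries, so $\theta^{(n)}$ is positive. The equations $\theta^{(n-1)}=N_n(\lambda)\theta^{(n)}$ and $\theta=B_n(\lambda)\theta^{(n)}$ give the rest of (1).

The slopes of the vectors $\u_j(\lambda)$ increase from $0$ to $q^{-1}$. So the cones $N(\lambda)\R^2_+$, with $N$ a letter, cover the part of $\R^2_+$ outside the gap. A renormalizable $\theta$ lies in one of them, and $N(\lambda)^{-1}\theta$ is again renormalizable. Repeating this gives a sequence of letters. It is admissible, because $\bigcap_kh(\lambda)^k\R^2_+$ and $\bigcap_kv(\lambda)^k\R^2_+$ lie in the axes. This proves (2).

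For $\lambda=2$ the gap has slope one and all our matrices are integral. This gives the first half of (3). If $\theta(2)$ were a multiple of an integer vector, then $\theta^{(n)}(2)$ could not tend to zero.
\end{proof}

From now on we fix an admissible sequence. Note that $\theta(\lambda)$ is a Borel function of $\lambda$.

\section{Division by the adjacency operator}
\label{sect:division}

\begin{lemma}
\label{lem:chebyshev}
For every $j\geq0$, the matrix $U_j(\A)$ has nonnegative entries. Consequently, the eigenvalue of a positive eigenfunction is at least $2$.
\end{lemma}

\begin{proof}
Choose a spanning tree of $\cG$ and an infinite ray in it. For each vertex $u$, let $\pi(u)$ be the first edge of the ray in the tree which starts at $u$ and eventually follows the chosen one. No edge is selected by both of its endpoints. A \emph{bounce} at $u$ consists of leaving $u$ along $\pi(u)$ and immediately returning along the same edge.

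Let $Z_j$ be the matrix counting walks of length $j$ without bounces, so $Z_0=I$ and $Z_1=\A$. Adding one step to such a walk gives either a walk without bounces, or a walk of length $j-1$ without bounces followed by one bounce. Every walk of the second kind arises, because two bounces cannot overlap. Hence $Z_j\A=Z_{j+1}+Z_{j-1}$, and $Z_j=U_j(\A)$.

If $w>0$ has eigenvalue $\lambda$, then $\lambda>0$ and $U_j(\lambda)\geq0$ for all $j$. This rules out $\lambda=2\cos\phi$ with $0<\phi<\pi$, for then $U_j(\lambda)=\sin((j+1)\phi)/\sin\phi$.
\end{proof}

Let $\cR$ be the set of linear combinations of the $U_j$ with nonnegative coefficients. It is closed under multiplication, by the Clebsch--Gordan rule
\begin{equation}
\label{eq:CG}
U_jU_k=U_{j+k}+U_{j+k-2}+\dots+U_{j-k}\qquad(j\geq k\geq0).
\end{equation}
Write $P\leq P'$ if $P'-P\in\cR$. We say $P\in\cR$ is \emph{almost divisible} if
$$P\leq tP'\leq2P\quad\text{for some $P'\in\cR$.}$$
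The almost divisible polynomials include $t\cR$, and they are closed under addition and under multiplication by elements of $\cR$.

\begin{lemma}[Long products are almost divisible]
\label{lem:divisible}
For each $n$ there is an $n'>n$ such that all entries of $N_{n+1}\cdots N_{n'}$ are almost divisible.
\end{lemma}

\begin{proof}
Let $j\geq k\geq1$. We have $tU_jU_{k-1}=U_jU_k+U_jU_{k-2}$, and \eqref{eq:CG} gives $0\leq U_jU_{k-2}\leq U_jU_k$. So $U_jU_k$ is almost divisible.

Multiplying by letters preserves the property of having almost divisible entries. So it is enough to find one block of consecutive letters after $N_n$ whose product has this property. We expand each entry of such a product as a sum of terms, each containing one entry from each letter.

Suppose that infinitely many letters are $M_j$ or $\overline M_j$ with $j\geq2$. Every entry of such a letter is some $U_i$ with $i\geq1$. If a block contains two of these letters, then each term has a factor $U_jU_k$ with $j,k\geq1$, and we are done.

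Otherwise all letters are eventually $h$, $v$, $M_1$ or $\overline M_1$. These have diagonal entries $1$ or $U_2$, and off-diagonal entries $0$ or $t$. Choose a block of them in which a nonzero upper right entry occurs both before and after a nonzero lower left entry. The off-diagonal entries of its product lie in $t\cR$. Each diagonal entry has the form $U_2^k+tP$ with $P\in\cR$, where $U_2^k$ is the term using only diagonal entries. By the choice of block, $tP$ includes a term $t^2U_2^l$. Since $tU_2=U_3+t\geq t$, we get $tP\geq t^2$.

If $k\geq2$, then both $U_2^k$ and $tP$ are almost divisible. If $k\leq1$, then $U_2^k\leq U_2+1=t^2\leq tP$, and so
$$U_2^k+tP\leq t(2P)\leq2(U_2^k+tP).\qedhere$$
\end{proof}

A polynomial matrix $B$ acts on pairs $\f=(f_1,f_2)\in(\R^\cV)^2$ as $B(\A)$. Define
$$\f^{(n)}=B_n(\A)^{-1}\f,\qquad\cC=\{\f:\f^{(n)}\geq0\text{ for all }n\geq0\}.$$
The inverse makes sense because $\det B_n=\pm1$. Each value of $\f^{(n)}$ depends on finitely many values of $\f$, so the cone $\cC$ is closed under pointwise convergence. By Lemma \ref{lem:chebyshev}, it is preserved by $P(\A)$ for all $P\in\cR$. Write $\f\preceq\f'$ if $\f'-\f\in\cC$.

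\begin{proposition}[Division]
\label{prop:division}
For each $\f\in\cC$ there is an $\f'\in\cC$ with $\f\preceq\A\f'\preceq2\f$.
\end{proposition}

\begin{proof}
Given $n$, let $N=N_{n+1}\cdots N_{n'}$ be as in Lemma \ref{lem:divisible}. Choose a matrix $N'$ with entries in $\cR$ such that $N\leq tN'\leq2N$ entry by entry. Put $\k_n=B_n(\A)N'(\A)\f^{(n')}$. Since $\f=B_n(\A)N(\A)\f^{(n')}$, Lemma \ref{lem:chebyshev} gives
$$\k_n^{(i)}\geq0\quad\text{and}\quad\f^{(i)}\leq\A\k_n^{(i)}\leq2\f^{(i)}\qquad\text{for }0\leq i\leq n.$$
Taking $i=0$, we see that $0\leq\k_n(u)\leq2\f(u')$ whenever $u'$ is adjacent to $u$. So a subsequence of $\k_n$ converges pointwise. Its limit $\f'$ satisfies the inequalities for all $i$.
\end{proof}

Let $W_0$ be the space of pairs with $f_1$ supported on $\cA$ and $f_2$ supported on $\cB$. Define $W_1$ by exchanging $\cA$ and $\cB$. The elements of $\Gamma$ have even diagonal entries and odd off-diagonal entries, so they preserve $W_0$ and $W_1$, while $\A$ exchanges these spaces. Therefore $\cC=\cC_0\oplus\cC_1$, where $\cC_i=\cC\cap W_i$.

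For a nonnegative eigenfunction $w'$ with eigenvalue $\lambda'\geq2$, let $\f_{w'}$ be the $W_0$-component of the pair $u\mapsto w'(u)\theta(\lambda')$. Then
\begin{equation}
\label{eq:eigen}
\f_{w'}^{(n)}\text{ is the $W_0$-component of }u\mapsto w'(u)\theta^{(n)}(\lambda'),
\end{equation}
so $\f_{w'}\in\cC_0$.

\begin{proposition}[The structure of the cone]
\label{prop:cone}
The extreme rays of $\cC_0$ are those spanned by $\f_{w'}$ with $w'\in\cP$. Every $\f\in\cC_0$ equals $\int\f_{w'}\,d\nu(w')$ for some finite Borel measure $\nu$ carried by $\cP$.
\end{proposition}

\begin{proof}
Let $\f$ span an extreme ray of $\cC_0$, and hence of $\cC$. Applying Proposition \ref{prop:division} twice gives $\f''\in\cC$ with $\f\preceq\A^2\f''\preceq4\f$. Also $\f''\preceq\A^2\f''$, because $\A^2-I=U_2(\A)$. So $\f''$ and $\A^2\f''$ are both multiples of $\f$, and neither is zero. Thus $\A^2\f=\lambda'^2\f$ for some $\lambda'>0$.

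The pair $\k=\f+\A\f/\lambda'$ lies in $\cC$, has $W_0$-component $\f$, and satisfies $\A\k=\lambda'\k$. As $\cG$ is connected, $k_1+k_2$ is a positive eigenfunction, so $\lambda'\geq2$. For every vertex $u$ and every $n$ we have $B_n(\lambda')^{-1}\k(u)=\k^{(n)}(u)\geq0$. By Lemma \ref{lem:expansion}, $\k(u)=w'(u)\theta(\lambda')$ with $w'=k_1$. Hence $\f=\f_{w'}$. If $0\leq w_1\leq w'$ has eigenvalue $\lambda'$, then $\f=\f_{w_1}+\f_{w'-w_1}$. So $w'$ is extremal.

Now let $\f\in\cC_0$ be arbitrary. Choose a sum $\ell$ of all the coordinates, with strictly positive weights, such that $\ell(\f)\leq1$. The set $\{\k\in\cC_0:\ell(\k)\leq1\}$ is compact, convex and metrizable. Its nonzero extreme points span extreme rays of $\cC_0$. By Choquet's theorem \cite[\S3]{P}, $\f$ is the barycenter of a probability measure on its extreme points. Each nonzero extreme point has the form $\k=k_1(o)\f_{w'}$, where $w'\in\cP$ depends continuously on $\k$ by the formulas above. Weighting the measure by $k_1(o)$ and pushing it to $\cP$ gives $\nu$, of total mass $f_1(o)$.

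Finally, let $w'\in\cP$ have eigenvalue $\lambda'$, and suppose $\f_{w'}=\f'+\f''$ in $\cC_0$. Represent the summands by measures $\nu'$ and $\nu''$. Applying $\A^{2k}$ and evaluating the first component at $o$ shows that $\nu'+\nu''$ is a probability measure for which the $2k$-th moment of the eigenvalue is $\lambda'^{2k}$. The cases $k=1,2$ force the eigenvalue to be $\lambda'$ almost everywhere. So $\f'=\f_{w_1}$, where $w_1=\int w''\,d\nu'(w'')$ has eigenvalue $\lambda'$ and satisfies $w_1\leq w'$. Since $w'$ is extremal, $\f'$ is a multiple of $\f_{w'}$.
\end{proof}

\begin{corollary}[Decay and positivity]
\label{cor:decay}
If $\f\in\cC$, then $\f^{(n)}\to0$ pointwise. If $\f\in\cC_0$ is nonzero, then $f_1^{(n)}>0$ on $\cA$ and $f_2^{(n)}>0$ on $\cB$ for all $n$.
\end{corollary}

\begin{proof}
For $\cC_0$, combine Proposition \ref{prop:cone} with \eqref{eq:eigen}, Lemma \ref{lem:expansion} and dominated convergence. For $\cC_1$, exchange the roles of $\cA$ and $\cB$.
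\end{proof}

\section{Measures as cohomology classes}
\label{sect:cohomology}

In this section $w$ is any positive eigenfunction, $\lambda$ is its eigenvalue, and we flow on $S=S(\cG,w)$ in the direction $\theta=\theta(\lambda)$.

The group $H=H_1(S,\Sigma;\Z)$ is generated by the sides, subject to the relations $x_e+y_{\East e}=y_e+x_{\North e}$. Put
$$\alpha_a=\sum_{a(e)=a}x_e,\qquad\beta_b=\sum_{b(e)=b}y_e,\qquad\delta_e=y_{\East e}-y_e=x_{\North e}-x_e.$$
The twists act on $H$ by
\begin{equation}
\label{eq:twists}
\widehat h(x_e)=x_e,\quad\widehat h(y_e)=y_e+\alpha_{a(e)},\qquad\widehat v(x_e)=x_e+\beta_{b(e)},\quad\widehat v(y_e)=y_e.
\end{equation}
In particular, $G$ fixes every $\delta_e$.

For $\f\in W_0$, define a homomorphism $m_\f:H\to\R$ by
$$m_\f(x_e)=f_2(b(e)),\qquad m_\f(y_e)=-f_1(a(e)).$$
These are exactly the homomorphisms which vanish on all $\delta_e$. Observe that $m_{\f_w}(\gamma)=\hol(\gamma)\wedge\theta$, where $\hol$ denotes the holonomy vector. For an arbitrary homomorphism $m:H\to\R$, define its \emph{periods} $\Pi(m)\in W_1$ by
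$$\Pi(m)_1(b)=-m(\beta_b),\qquad\Pi(m)_2(a)=m(\alpha_a).$$
For all $g\in G$ we have
\begin{equation}
\label{eq:equivariance}
m_\f\circ\widehat g=m_{g(\A)^{-1}\f},\qquad\Pi(m\circ\widehat g)=g(\A)^{-1}\Pi(m).
\end{equation}
It suffices to check this for $g=h$ and $g=v$, where it is immediate from \eqref{eq:twists}.

A \emph{path} is a finite concatenation of straight segments, each within a closed rectangle, which begins and ends in $\Sigma$. It is \emph{positive} if $\hol\wedge\theta>0$ on each segment. Write $B_n=g_nd_n$ with $g_n\in G$ and $d_n=\operatorname{diag}(\epsilon_1,\epsilon_2)$, where the signs depend on $n$. Define the saddle connections
$$x_e^n=\widehat g_n(\epsilon_2x_e),\qquad y_e^n=\widehat g_n(-\epsilon_1y_e).$$
They are positive paths, since $\det g_n=1$ and $g_n(\lambda)^{-1}\theta=(\epsilon_1\theta_1^{(n)},\epsilon_2\theta_2^{(n)})$. By \eqref{eq:equivariance},
\begin{gather}
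\label{eq:sides}
f_1^{(n)}(a(e))=m_\f(y_e^n),\qquad f_2^{(n)}(b(e))=m_\f(x_e^n),\\
\label{eq:periods}
\Pi(m)_1^{(n)}(b)=\sum_{b(e)=b}m(y_e^n),\qquad\Pi(m)_2^{(n)}(a)=\sum_{a(e)=a}m(x_e^n).
\end{gather}

Now let $\mu\in\cM$. For $p\in R_e$, let $D_e(p)$ be the measure of the set of points in the entrances of $R_e$ at which $\tau<\tau(p)$. By invariance, using the exits gives the same number. The \emph{flux} of a segment in $R_e$ is the increment of $D_e$ along it, and the flux of a path is the sum over its segments. Along a side, flux is given by $\mu$, whichever adjacent rectangle is used. Pushing a path to the boundaries of the rectangles does not change its flux. So flux defines a homomorphism $m_\mu:H\to\R$, with
$$m_\mu(x_e)=\mu(x_e),\qquad m_\mu(y_e)=-\mu(y_e).$$
Segments parallel to $\theta$ have zero flux, and positive paths have nonnegative flux.

\begin{proposition}
\label{prop:embedding}
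For each $\mu\in\cM$, we have $m_\mu=m_\f$ for a unique $\f=\f(\mu)\in\cC_0$.
\end{proposition}

\begin{proof}
The numbers $m_\mu(x_e^n)$ and $m_\mu(y_e^n)$ are nonnegative. So $\Pi(m_\mu)\in\cC$ by \eqref{eq:periods}. Corollary \ref{cor:decay} and \eqref{eq:periods} now show that $m_\mu(y_e^n)\to0$ for each $e$. But
$$\delta_e=\widehat g_n(\delta_e)=\pm(y_{\East e}^n-y_e^n)$$
for all $n$, so $m_\mu(\delta_e)=0$. Therefore $m_\mu=m_\f$ for a unique $\f\in W_0$, and $\f\in\cC_0$ by \eqref{eq:sides}.
\end{proof}

Let $Y\subset X$ be the union of the $T$-orbits of the first endpoints of the sides.

\begin{corollary}
\label{cor:atoms}
No measure in $\cM$ has an atom, and $Y$ is dense in every side.
\end{corollary}

\begin{proof}
If some measure in $\cM$ has an atom, then the counting measure on the orbit of that atom also lies in $\cM$. The corresponding $\f\in\cC_0$ is nonzero and integer valued. By Corollary \ref{cor:decay}, the numbers $f_1^{(n)}(o)$ are positive integers tending to zero, which is absurd.

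Away from $Y$, both $T$ and $T^{-1}$ act locally as translations of $\tau$. So $T$ permutes the maximal open intervals of $X$ missing $Y$, and preserves their $\tau$-lengths. If such an interval exists, each side contains only finitely many of its images. The counting measure on the orbit of its midpoint then lies in $\cM$, contradicting the first statement.
\end{proof}

\begin{lemma}
\label{lem:positive}
If $\gamma$ is a positive path and $\f\in\cC_0$ is nonzero, then $m_\f(\gamma)>0$.
\end{lemma}

\begin{proof}
Take $n$ so large that no segment of $\gamma$ has holonomy in $\pm B_n(\lambda)\R^2_+$. Let $(z_1,z_2)$ be the holonomy of a segment of $\widehat g_n^{-1}(\gamma)$. It lies outside $\pm d_n\R^2_+$, so $\epsilon_2z_1$ and $-\epsilon_1z_2$ are nonzero and have the same sign. Positivity of $\gamma$ says that $\epsilon_2z_1\theta_2^{(n)}-\epsilon_1z_2\theta_1^{(n)}>0$, so this sign is positive. Thus $\widehat g_n^{-1}(\gamma)$ is strictly monotonic in both coordinates.

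Such a path is homologous to a nonempty sum of sides oriented in the same senses. To see this, reflect so that the path moves up and to the right, and cut it at its visits to $\Sigma$. Each piece starts at a lower left corner and ends at an upper right corner. Join the lower left corners of the successive rectangles it visits by sides $x_e$ or $y_e$, and cross the last rectangle by $x_e+y_{\East e}$.

It follows that $\gamma$ is homologous to a nonempty sum of classes $x_e^n$ and $y_e^n$. Now apply \eqref{eq:sides} and Corollary \ref{cor:decay}.
\end{proof}

\section{No other invariant measures}
\label{sect:no other}

We continue with the notation of the previous section. By Lemma \ref{lem:expansion}, it covers every renormalizable direction in the positive quadrant.

A \emph{word} is a sequence of sides $\s=(s_{-k},\dots,s_k)$ in which each $s_i$ with $i<k$ is an entrance of a rectangle having $s_{i+1}$ as an exit. Put
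$$J_\s=\{p\in X:T^ip\in s_i\text{ for }|i|\leq k\}.$$
Develop this chain of rectangles into the plane. Then $\tau$ maps $s_i$ to an interval $[l_i,r_i)$, and maps $J_\s$ onto $\bigcap_i[l_i,r_i)$. Let $\gamma_{ij}\in H$ be the class of a path in the chain from the first endpoint of $s_i$ to the last endpoint of $s_j$. As a combination of sides, this class does not depend on $w$. Since $r_j-l_i=m_{\f_w}(\gamma_{ij})$,
\begin{equation}
\label{eq:nonempty}
J_\s\neq\emptyset\quad\Longleftrightarrow\quad m_{\f_w}(\gamma_{ij})>0\text{ for all }i,j.
\end{equation}

For fixed $k$, the nonempty sets $J_\s$ partition each side into finitely many intervals. These partitions refine as $k$ grows, and every point of $Y$ is eventually an endpoint. By Corollary \ref{cor:atoms}, the intervals $J_\s$ separate points and generate the Borel sets.

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Let $w'$ have eigenvalue $\lambda'$, and put $\theta'=\theta(\lambda')$. The previous section applies equally to $S(\cG,w')$ in direction $\theta'$, with the same cone $\cC_0$. We mark objects on that surface with primes.

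Suppose $J_\s\neq\emptyset$, and choose $\tau_1<\tau_2$ in the interior of $\tau(J_\s)$. To represent $\gamma_{ij}$, follow $s_i$ to the level $\tau_1$, travel straight to the point of $s_j$ at level $\tau_2$, and then follow $s_j$ to its end. This path stays in the chain, because the strip $\tau_1\leq\tau\leq\tau_2$ crosses every side in $\s$. It is positive, so Lemma \ref{lem:positive} gives $m_{\f_{w'}}(\gamma_{ij})>0$. By \eqref{eq:nonempty}, $J'_\s\neq\emptyset$. By symmetry, the same words occur on both surfaces.

The order of the intervals $J_\s$ within a side can be read from their words. Indeed, $T$ preserves order across each rectangle, the left side precedes the bottom, and the top precedes the right. The endpoints are dense on both surfaces, so there is an increasing homeomorphism between corresponding sides taking each $J_\s$ to $J'_\s$. It conjugates $T$ to $T'$, since points are determined by their itineraries. Extend it over each rectangle by mapping each segment of the flow affinely onto the corresponding segment.
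\end{proof}

By construction, $\mu_{w'}\in\cM$ and $\f(\mu_{w'})=\f_{w'}$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
We show that the linear map $\mu\mapsto\f(\mu)$ is a bijection from $\cM$ to $\cC_0$. Suppose $J_\s\neq\emptyset$, and choose $i$ and $j$ so that $\tau(J_\s)=[l_i,r_j)$. The class $\gamma_{ij}$ is represented by a path which runs parallel to $\theta$, crosses $J_\s$, and then runs parallel to $\theta$ again. Hence
\begin{equation}
\label{eq:determines}
\mu(J_\s)=m_{\f(\mu)}(\gamma_{ij}).
\end{equation}
So $\f(\mu)$ determines $\mu$. Equation \eqref{eq:determines} also shows that $\mu_{w'}$ depends measurably on $w'$. Given $\f\in\cC_0$, write $\f=\int\f_{w'}\,d\nu$ as in Proposition \ref{prop:cone}. Then $\mu=\int\mu_{w'}\,d\nu$ lies in $\cM$ and satisfies $\f(\mu)=\f$. This proves bijectivity and the existence of the integral representation.

Because $T$ is invertible, the ergodic measures are those spanning extreme rays of $\cM$. By Proposition \ref{prop:cone}, they are the multiples of the $\mu_{w'}$ with $w'\in\cP$. An ergodic non-atomic measure of an invertible map is conservative \cite[\S1.2]{A}. So wandering sets are null for these $\mu_{w'}$, and hence for every $\mu\in\cM$. By Corollary \ref{cor:atoms} and section \ref{sect:background}, $\cM$ is exactly the cone of invariant measures of the flow.

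Let $w'\in\cP$. By Hopf's ratio ergodic theorem \cite[\S2.2]{A}, for $\mu_{w'}$-almost every point the ratio of the numbers of visits to $y_e$ and to $y_{e'}$ tends to $w'(a(e))/w'(a(e'))$. These limits determine $w'$ on $\cA$, and therefore everywhere. So there is a single Borel map $\omega:X\to\R^\cV$ which equals $w'$ almost everywhere with respect to $\mu_{w'}$, for each $w'\in\cP$. This proves mutual singularity. If $a(e)=o$, then $\mu_{w'}(y_e)=1$, so $\nu$ is the image under $\omega$ of the restriction of $\mu$ to $y_e$. Thus $\nu$ is unique.

Finally, area is a multiple of $\mu_w$.
\end{proof}

\begin{remark}[Split leaves]
\label{rem:split}
The conjecture in \cite{H15} concerns locally finite transverse measures on a leaf space where each singular leaf is split in two, one copy passing on each side of the singularities. Our space $X$ contains the regular leaves and the copies passing on one side. Corollary \ref{cor:atoms} shows that these copies carry no mass. Reflecting in the diagonal gives the same for the other copies. So the cone considered there is $\cM$.

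Also, $\mu_{w'}$ does not depend on the choices in Theorem \ref{thm:orbit}. If $\mu$ is pulled back from a direction $\theta''$ on $S(\cG,w')$, then $\f(\mu)$ is the $W_0$-component of $w'\theta''$. Membership in $\cC$ forces $\theta''$ to be a multiple of $\theta(\lambda')$, so $\mu$ is a multiple of $\mu_{w'}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:parabola}]
The matrix $L_1$ is integral, so $L_1^{-1}\theta$ has irrational slope. By Lemma \ref{lem:expansion}, it is renormalizable, and after scaling it equals $d\,\theta(2)$ for an admissible sequence and a diagonal sign matrix $d$. Apply Theorems \ref{thm:orbit} and \ref{thm:general} to the ray, using Proposition \ref{prop:ray}. The corresponding direction on $S_c$ is $\theta_c=L_cd\,\theta(\lambda)$, where $\lambda=\sqrt{2c+2}$.

It remains to compute $\varphi_c(\theta_c)$. For each diagonal sign matrix $d'$, the map $\varphi_c$ sends the sector $L_cd'\R^2_+$ to $L_1d'\R^2_+$, since it is monotonic and fixes the bounding rays. Writing $dB_n=gd'$ with $g\in G$ and using equivariance, we see that $\varphi_c$ sends $L_cdB_n(\lambda)\R^2_+$ to $L_1dB_n(2)\R^2_+$. Letting $n\to\infty$ gives $\varphi_c(\theta_c)=\theta$.
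\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trichotomy}]
Write the direction as $L_c\theta$. If $\theta$ is renormalizable, then (3) follows from Proposition \ref{prop:ray}, Theorems \ref{thm:orbit} and \ref{thm:general}, and part (3) of Lemma \ref{lem:expansion}.

Otherwise, after applying an affine automorphism and possibly reversing time, either $\theta$ is horizontal or vertical, or it lies in the closed cone spanned by $(-1,q)$ and $(-q,1)$. In the first case we have a cylinder decomposition.

For the second case, \eqref{eq:chords} gives
$$P_{k+1}-P_k=L_c\big({-U_{2k-1}(\lambda)},U_{2k}(\lambda)\big),\qquad P_{-k-1}-P_{-k}=L_c\big({-U_{2k+1}(\lambda)},U_{2k}(\lambda)\big).$$
So the limiting directions of the two ends of $\partial Q_c^+$ are $L_c(-1,q)$ and $L_c(-q,1)$. Therefore any line in direction $L_c\theta$ which meets $Q_c^+$ does so in a forward ray. Likewise, any such line which meets $Q_c^-$ does so in a backward ray. Every non-singular trajectory thus crosses exactly one glued edge, and the surface is a union of infinite strips, one through each edge.

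In a decomposition into cylinders or strips, the trajectories are separated by countably many invariant Borel sets. So an ergodic measure is carried by one trajectory. The three cases exclude each other, because area is non-ergodic and conservative in (1), dissipative in (2), and ergodic and conservative in (3).
\end{proof}

\end{document}
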